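\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FT}{\mathbb{FT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\Large\bf Traces On Fuss-Catalan Algebras:\\[0.5ex]
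A Short Computation Of The Exit Boundary\\[0.5ex]
Of The Fibonacci Tree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short, self-contained proof of Wahl's theorem that the ergodic central measures on the pascalized Fibonacci tree, and hence the extremal traces on the infinite $2$-Fuss-Catalan algebra, are parametrized by an end of the tree and a number $\eta\in[0,4/27]$. Both directions of the theorem follow from one inequality for the time shift and one formula for a hitting probability. The proof needs no asymptotic path counting, law of large numbers, ergodic decomposition or Martin boundary theory, and it treats the critical value $4/27$ like any other. A short supplement extends it to all locally finite trees.
\end{abstract}

\section{Introduction}

Since the work of Vershik and Kerov \cite{VK81}, traces on a direct limit of finite-dimensional $C^*$-algebras have been studied as \emph{central measures} on the paths of its branching graph. The extremal traces correspond to the ergodic measures, which form the \emph{minimal} or \emph{exit boundary} of the graph. For many diagram algebras the branching graph is the \emph{pascalization} $\cP(\T)$ of a rooted tree $\T$, meaning that its paths are the walks on $\T$ issuing from the root. The boundary was determined by Wassermann \cite{Was81} for the half-line, which belongs to the Temperley-Lieb algebras, and by Vershik and Malyutin \cite{VM15} for homogeneous trees.

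This article concerns the Fibonacci tree $\FT$, which belongs to the $2$-Fuss-Catalan algebras of Bisch and Jones \cite{BiJo97}. Wahl \cite{Wa20} attached a random walk $S_{(t,\eta)}$ to every end $t\in\partial\FT$ and every \emph{structure constant} $\eta\in[0,4/27]$ (see Lemma \ref{lem.walks} below) and obtained the following classification.

\begin{letterthm}[\cite{Wa20}; see also Theorem \ref{thm.main}]\label{thmA}
A central probability measure on $\cP(\FT)$ is ergodic if and only if it is the law of $S_{(t,\eta)}$ for some
\[ (t,\eta)\in\partial\FT\times[0,4/27]. \]
\end{letterthm}

Our purpose is to give a simpler proof of this theorem. We first describe the two existing approaches and what we take from them.

\paragraph*{The original proof.} In \cite[Sections 4.3.3--4.3.6]{Wa20}, candidate measures are found by the Vershik-Kerov ergodic method, through the asymptotics of Landau's dimension formulas \cite{La01}. Their convergence to an end is deduced from the recurrence of an auxiliary walk. Their ergodicity is deduced from a law of large numbers for exit times and the ergodic decomposition. The value $\eta=4/27$ requires a further limit argument, which relies on the boundary being closed. The walks $S_{(t,\eta)}$ and the observation that condition \eqref{eq.eta} implies centrality are due to Wahl. We reprove everything we need about them.

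\paragraph*{The approach through eigenfunctions.} For Cayley graphs, Vershik and Malyutin \cite[Section 3]{VM18} identify the fully supported ergodic central measures with the minimal positive eigenfunctions of the Laplacian. Referring to Molchanov \cite{Mo67}, they point out that this extends to other graphs. Dor-On, Gekhtman and Prudnikov \cite{DGP26} prove a related theorem for lazy random walks on groups. Theorem \ref{thmA} could be reached along these lines. One would show that ergodic measures are time-homogeneous, use the ergodic decomposition to pass from minimal eigenfunctions back to ergodic measures, find the minimal eigenfunctions from Cartier's description of the Martin boundary of a tree \cite{Ca72}, and compute the Martin kernels. This is the earlier work closest to ours.

\paragraph*{The present proof.} We keep only the first step of the second approach, namely that a central measure dominates its time shift. This is the idea of the homogeneity lemma in \cite{VM18}, and arguments of this kind go back to \cite{CD60} and \cite{DSW60}. The simplification comes from noticing that the same inequality also settles the converse: it shows that conditioning on a tail event does not change $\eta$. Both directions of Theorem \ref{thmA} then reduce to the statement that a central measure is determined by $\eta$ and its limiting end. We read this off from a single first-passage identity, of a type that is standard for walks on trees \cite{Ca72}, \cite[Chapter 9]{Wo09}. The only tools used without proof are basic measure theory, including the Radon-Nikodym theorem, and the recurrence criterion for irreducible Markov chains.

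\medskip

The proof covers the derooted Fibonacci tree $\FT^*$ at the same time. In Subsection \ref{subsec.other}, which is not needed for Theorem \ref{thmA}, we extend it to all locally finite trees. These include the $s$-Fuss-Catalan trees, for which ergodicity is established in \cite{Wa20} only when $s=2$. The table lists the resulting boundaries.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Tree $\T$ & Exit boundary & Proved in\\
\hline\hline
$\FT$ or $\FT^*$ & $\partial\T\times[0,4/27]$ & Theorem \ref{thm.main}\\
\hline
$s$-Fuss-Catalan tree, $s\geq1$ & $\partial\T\times[0,s^s/(s+1)^{s+1}]$ & Example \ref{ex.trees}\\
\hline
homogeneous of degree $q+1\geq3$ & $\partial\T\times[0,1/(4q)]$ & Example \ref{ex.trees}\\
\hline
\end{tabular}
\end{center}

\section{General Methodology}

The argument has three steps.

\subparagraph*{Step 1:} Split loops at their first return. This gives a recursion for their generating functions, which we solve on the Fibonacci tree and use to construct $S_{(t,\eta)}$ (Subsections \ref{subsec.loops} and \ref{subsec.walks}).

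\subparagraph*{Step 2:} Move a two-step detour from the beginning of a finite walk to its end. This shows that every ergodic measure has a structure constant $\eta$, and that structure constants survive conditioning on tail events (Lemma \ref{lem.shift}).

\subparagraph*{Step 3:} Compute the probability of reaching the parent of a vertex. Since it is at most one, $\eta\leq4/27$ and the walk converges to an end. That end is almost surely $t$ exactly when the probability equals one at all vertices off $t$, and this is the defining property of $S_{(t,\eta)}$ (Proposition \ref{prop.unique}).

\section{Preliminaries}

\subsection{Walks on trees}

Let $\T$ be a locally finite tree with root $\emptyset$ and at least one edge. For a vertex $v$, we write $|v|$ for its distance from the root, $\ch(v)$ for its set of children, $\T_v$ for the subtree formed by $v$ and its descendants, and $v^-$ for its parent if $v\neq\emptyset$. A \emph{walk} is a sequence of vertices in which consecutive terms are adjacent. It is \emph{rooted} if it starts at $\emptyset$, and it is a \emph{loop} if it is finite and ends where it starts.

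The pascalization $\cP(\T)$ has the vertices $(n,v)$ with $n\in\{|v|,|v|+2,\dots\}$, and an edge from $(n,v)$ to $(n+1,w)$ whenever $v$ and $w$ are adjacent. We identify its path space with the space $\Omega$ of infinite rooted walks $x=(x_n)_{n\geq0}$, equipped with the product topology. The \emph{cylinder} $[x_0,\dots,x_n]$ is the set of walks with that initial segment. Finite disjoint unions of cylinders form an algebra generating the Borel sets, so equalities and inequalities between finite measures can be checked on cylinders.

An \emph{end} is a walk $t\in\Omega$ with $|t_k|=k$ for all $k$, and $\partial\T$ is the set of ends. We write $w\notin t$ if $w$ is none of the $t_k$. Put
\[ E_w=\{x\in\Omega\ ;\ x_n\in\T_w\text{ for all large }n\}. \]
A walk \emph{converges to} $t$ if it lies in $E_{t_k}$ for all $k$. A walk that visits each vertex finitely often converges to a unique end, because after its last visit to the finite set $\{v\ ;\ |v|<k\}$ it is confined to a single subtree $\T_w$ with $|w|=k$.

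\subsection{Central measures}

Two walks $x,y\in\Omega$ are \emph{tail equivalent} if $x_n=y_n$ for all large $n$. A \emph{tail event} is a Borel set that is a union of equivalence classes. The sets $E_w$ are examples.

\begin{definition}
A finite measure $\nu$ on $\Omega$ is \emph{central} if $\nu[x_0,\dots,x_n]$ depends only on $n$ and $x_n$. We then denote this number by $\varphi_\nu(n,x_n)$. A central probability measure is \emph{ergodic} if every tail event has measure $0$ or $1$.
\end{definition}

We write $\nu|_A=\nu(\,\cdot\,\cap A)$. The next lemma is standard.

\begin{lemma}\label{lem.standard}
Let $\nu$ be a central measure.
\begin{itemize}
\item[(a)] If $A$ is a tail event, then $\nu|_A$ is central.
\item[(b)] If $\nu$ is ergodic, every central measure $\mu\leq\nu$ is a multiple of $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Exchanging two given initial segments with the same length and endpoint defines an involution of $\Omega$. These involutions generate a countable group $H$ whose orbits are the tail classes and whose invariant finite measures are the central ones. This gives (a). In (b), the density $h=d\mu/d\nu$ satisfies $h\circ\theta=h$ almost everywhere for each $\theta\in H$. So it agrees almost everywhere with the $H$-invariant function $\sup_\theta h\circ\theta$, which is almost everywhere constant by ergodicity.
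\end{proof}

\subsection{Structure constants and random walks}

\begin{definition}
Let $\eta\geq0$. A central probability measure $\nu$ has \emph{structure constant} $\eta$ if
\[ \varphi_\nu(n+2,v)=\eta\,\varphi_\nu(n,v)\qquad\text{for all vertices }(n,v)\text{ of }\cP(\T). \]
An \emph{$\eta$-walk} is a time-homogeneous nearest neighbor Markov chain on $\T$ whose transition probabilities satisfy
\begin{equation}\label{eq.eta}
p(v,w)\,p(w,v)=\eta\qquad\text{for all adjacent }v,w.
\end{equation}
Its \emph{law} is its distribution on $\Omega$ when started at the root.
\end{definition}

\begin{lemma}\label{lem.markov}
An $\eta$-walk started at $v$ follows any given loop of length $2n$ at $v$ with probability $\eta^n$, and its law is central with structure constant $\eta$. Conversely, every central probability measure with structure constant $\eta>0$ is the law of an $\eta$-walk.
\end{lemma}

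\begin{proof}
On a tree, the steps of a finite walk consist of the steps of the geodesic between its endpoints together with pairs of opposite steps. Each pair contributes a factor $\eta$ to the probability, which proves the first sentence.

For the converse, write $\varphi=\varphi_\nu$. Continuing a walk straight back to the root shows that $\varphi(n,v)\geq\varphi(n+|v|,\emptyset)=\eta^{(n+|v|)/2}>0$. For adjacent $v,w$, the ratio $p(v,w)=\varphi(n+1,w)/\varphi(n,v)$ does not depend on $n$. These ratios sum to $1$ over $w$, their product along $(x_0,\dots,x_n)$ is $\nu[x_0,\dots,x_n]$, and $p(v,w)p(w,v)=\varphi(n+2,v)/\varphi(n,v)=\eta$.
\end{proof}

For $\eta>0$ an $\eta$-walk is irreducible, so the usual recurrence criterion applies (see e.g.\ \cite[Chapter 3]{Wo09}). If the expected number of visits to the root is finite, then almost surely every vertex is visited finitely often. Otherwise every vertex is reached almost surely from every starting point.

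\section{Traces on Fuss-Catalan algebras and random walks on trees}

\subsection{Loop counting}\label{subsec.loops}

For a vertex $v$ of $\T$, let $g_v(z)$ be the power series whose $n$-th coefficient counts the loops of length $2n$ at $v$ that stay in $\T_v$. A nontrivial such loop consists of a step to a child $w$, a loop at $w$ in $\T_w$, a step back, and another loop at $v$ in $\T_v$. Hence
\begin{equation}\label{eq.recursion}
g_v(z)=1+z\,g_v(z)\sum_{w\in\ch(v)}g_w(z).
\end{equation}
By induction on the degree, these equations determine all coefficients of all the $g_v$.

Until Subsection \ref{subsec.other}, $\T$ is one of the following two trees. Each vertex $v$ carries a label $l(v)\in\{1,2\}$. A vertex labelled $1$ has one child, labelled $2$, and a vertex labelled $2$ has two children, labelled $1$ and $2$. Taking $l(\emptyset)=1$ gives the \emph{Fibonacci tree} $\FT$, and taking $l(\emptyset)=2$ gives the \emph{derooted Fibonacci tree} $\FT^*$.

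Let $G(z)=1+z+3z^2+12z^3+\cdots$ be the generating function of the $2$-Fuss-Catalan numbers, that is, the unique power series with $G=1+zG^3$. Its coefficients are nonnegative, so $G(\eta)\in[1,\infty]$ is defined for every $\eta\geq0$.

\begin{lemma}\label{lem.loops}
We have $g_v=G^{l(v)}$ for all $v$, and $G(\eta)<\infty$ if and only if $\eta\leq4/27$.
\end{lemma}

\begin{proof}
The series $G^{l(v)}$ solve \eqref{eq.recursion}, since
\[ 1+zG\cdot G^2=G,\qquad 1+zG^2(G+G^2)=1+(G-1)(1+G)=G^2. \]
If $y=G(\eta)$ is finite, then $\eta=(y-1)/y^3\leq4/27$, the maximum over $y\geq1$ being attained at $y=3/2$. If $\eta\leq4/27$, the partial sums $P_N$ of $G(\eta)$ satisfy $P_0=1$ and $P_{N+1}\leq1+\eta P_N^3$, so $P_N\leq3/2$ by induction.
\end{proof}

\subsection{The random walks $S_{(t,\eta)}$}\label{subsec.walks}

\begin{lemma}\label{lem.walks}
For $t\in\partial\T$ and $\eta\in[0,4/27]$, there is exactly one $\eta$-walk $S_{(t,\eta)}$ with
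\begin{equation}\label{eq.defwalk}
p(w,w^-)=\frac1{g_w(\eta)}\qquad\text{for all }w\notin t.
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $g_v=g_v(\eta)$. These numbers are finite, so \eqref{eq.recursion} becomes
\begin{equation}\label{eq.rowsum}
\frac1{g_v}+\sum_{w\in\ch(v)}\eta\,g_w=1.
\end{equation}
Conditions \eqref{eq.eta} and \eqref{eq.defwalk} force $p(w^-,w)=\eta g_w$ for $w\notin t$. By \eqref{eq.rowsum}, the probabilities of leaving any vertex off $t$ then sum to $1$.

It remains to choose $p_k=p(t_k,t_{k+1})$ and $q_{k+1}=p(t_{k+1},t_k)$ for $k\geq0$. Set $q_0=0$. By \eqref{eq.rowsum}, the requirements that the probabilities of leaving $t_k$ sum to $1$ and that \eqref{eq.eta} holds read
\begin{equation}\label{eq.alongt}
p_k=\eta\,g_{t_{k+1}}+\Big(\frac1{g_{t_k}}-q_k\Big),\qquad p_k\,q_{k+1}=\eta.
\end{equation}
If $q_k<1/g_{t_k}$, as is true for $k=0$, then $p_k>\eta g_{t_{k+1}}\geq0$ and therefore $0\leq q_{k+1}<1/g_{t_{k+1}}$. By induction, \eqref{eq.alongt} has a unique solution, and this solution is nonnegative.
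\end{proof}

By Lemma \ref{lem.loops}, we have $p(w,w^-)=G(\eta)^{-l(w)}$ and $p(w^-,w)=\eta\,G(\eta)^{l(w)}$ for $w\notin t$, so these are the walks of \cite[Section 4.3.4]{Wa20}. We denote the law of $S_{(t,\eta)}$ by $\nu_{(t,\eta)}$. For $\eta=0$ all $p_k$ equal $1$, so $\nu_{(t,0)}$ is the Dirac measure at $t$.

\subsection{The minimal boundary for the Fibonacci tree}

Here is the precise form of Theorem \ref{thmA}.

\begin{theorem}\label{thm.main}
Let $\T$ be $\FT$ or $\FT^*$. The map $(t,\eta)\mapsto\nu_{(t,\eta)}$ is a bijection from $\partial\T\times[0,4/27]$ onto the set of ergodic central measures on $\cP(\T)$. Moreover, $S_{(t,\eta)}$ converges to $t$ almost surely.
\end{theorem}

Before proving it, we record its consequence for traces. At a generic loop parameter $\delta$, the graph $\cP(\FT)$ is the branching graph of the Fuss-Catalan algebras $\FC_2(n,\delta)$ \cite{BiJo97}, and $\cP(\FT^*)$ is that of the diagram algebras $A_{(\cB^{\#},\delta)}(n)$ of the quantum groups $B_N^{\#+}$ \cite[Section 4.3.1]{Wa20}. These two facts are used only in the next corollary.

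\begin{corollary}
Let $(A_n)$ be one of these two towers, let $\T$ be its tree, and let $\Tr_{(n,v)}$ be the matrix trace of the simple summand of $A_n$ indexed by $(n,v)$. The extremal tracial states on the limit $C^*$-algebra are exactly
\[ \tau_{(t,\eta)}(a)=\sum_v\varphi_{\nu_{(t,\eta)}}(n,v)\Tr_{(n,v)}(a)\qquad(a\in A_n), \]
where $(t,\eta)\in\partial\T\times[0,4/27]$.
\end{corollary}

\begin{proof}
For any tower, this formula defines a bijection from central probability measures to tracial states, under which ergodic measures correspond to extremal traces \cite{VK81}, \cite[Chapter 7]{BO16}. Now apply Theorem \ref{thm.main}.
\end{proof}

The first ingredient in the proof of Theorem \ref{thm.main} holds on every tree.

\begin{lemma}\label{lem.shift}
Let $\nu$ be a central probability measure.
\begin{itemize}
\item[(a)] If $\nu$ is ergodic, then it has a structure constant.
\item[(b)] If $\nu$ has structure constant $\eta$, then so does $\nu(\,\cdot\mid A)$ for every tail event $A$ with $\nu(A)>0$.
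\end{itemize}
\end{lemma}

\begin{proof}
Fix a child $c$ of the root. For a central measure $\mu$, define its \emph{time shift} $\sigma\mu$ by
\[ \sigma\mu(B)=\mu\{(\emptyset,c,x_0,x_1,\dots)\ ;\ x\in B\}. \]
This is a central measure with $\varphi_{\sigma\mu}(n,v)=\varphi_\mu(n+2,v)$. Thus $\nu$ has structure constant $\eta$ if and only if $\sigma\nu=\eta\nu$. If $y$ is any neighbor of $x_n$, centrality gives
\[ \sigma\mu[x_0,\dots,x_n]=\mu[\emptyset,c,x_0,\dots,x_n]=\mu[x_0,\dots,x_n,y,x_n]\leq\mu[x_0,\dots,x_n], \]
so that
\begin{equation}\label{eq.domination}
\sigma\mu\leq\mu.
\end{equation}
Part (a) now follows from Lemma \ref{lem.standard}(b). In (b), the measures $\nu|_A$ and $\nu|_{A^c}$ are central, and
\[ \sigma(\nu|_A)+\sigma(\nu|_{A^c})=\sigma\nu=\eta\nu. \]
By \eqref{eq.domination}, the first summand is carried by $A$ and the second by $A^c$. Restricting both sides to $A$ gives $\sigma(\nu|_A)=\eta\,\nu|_A$.
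\end{proof}

Part (a) is the argument of \cite{VM18} mentioned in the introduction. The proof of (b) is an instance of the familiar fact that an operator between $0$ and the identity on a vector lattice preserves bands. It does the work for which one would otherwise use the ergodic decomposition or a zero-two law \cite{De76}.

The second ingredient says that the structure constant and the limiting end determine the measure.

\begin{proposition}\label{prop.unique}
Let $\nu$ be a central probability measure with structure constant $\eta$.
\begin{itemize}
\item[(a)] We have $\eta\leq4/27$, and $\nu$-almost every walk converges to an end.
\item[(b)] Given $t\in\partial\T$, $\nu$-almost every walk converges to $t$ if and only if $\nu=\nu_{(t,\eta)}$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\eta=0$, then $\varphi_\nu(n,v)=0$ for $n>|v|$. So $\nu$ is carried by $\partial\T\subset\Omega$, and both claims are clear. Let $\eta>0$. By Lemma \ref{lem.markov}, $\nu$ is the law of an $\eta$-walk. For $w\neq\emptyset$, let $R(w)$ be the probability that this chain, started at $w$, ever reaches $w^-$. Up to its first arrival there, it performs a loop at $w$ in $\T_w$ followed by the step to $w^-$. Each loop of length $2n$ has probability $\eta^n$, so
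\begin{equation}\label{eq.hitting}
R(w)=g_w(\eta)\,p(w,w^-).
\end{equation}

(a) Since $R(w)\leq1$ and $p(w,w^-)>0$, the number $g_w(\eta)$ is finite. By Lemma \ref{lem.loops}, it follows that $\eta\leq4/27$ and that $g_\emptyset(\eta)$ is finite too. But $g_\emptyset(\eta)$ is the expected number of visits to the root. Hence the chain almost surely visits each vertex finitely often, and so converges to an end.

(b) By (a), almost every walk converges to $t$ if and only if $\nu(E_w)=0$ for all $w\notin t$. Splitting $E_w$ according to the time of the last entry into $\T_w$ and using the Markov property, we get
\[ \nu(E_w)=\sum_{n\geq1}\nu(x_{n-1}=w^-,\ x_n=w)\,\big(1-R(w)\big). \]
The first factor is positive for $n=|w|$, so $\nu(E_w)=0$ if and only if $R(w)=1$. By \eqref{eq.hitting}, the condition that $R(w)=1$ for all $w\notin t$ is exactly \eqref{eq.defwalk}, which characterizes $S_{(t,\eta)}$ among the $\eta$-walks.
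\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\nu$ be ergodic. By Lemma \ref{lem.shift}(a), it has a structure constant $\eta$. By Proposition \ref{prop.unique}(a), we have $\eta\leq4/27$, and for each $k$ the tail events $E_w$ with $|w|=k$ partition $\Omega$ up to a null set. Exactly one of them, say $E_{t_k}$, has measure $1$. Since $E_w\subset E_{w^-}$, the vertices $t_k$ form an end $t$. Almost every walk converges to $t$, so $\nu=\nu_{(t,\eta)}$ by Proposition \ref{prop.unique}(b).

Conversely, let $\nu=\nu_{(t,\eta)}$. This measure is central with structure constant $\eta$ by Lemma \ref{lem.markov}, and almost every walk converges to $t$ by Proposition \ref{prop.unique}(b). In particular, $\nu$ determines $(t,\eta)$. Let $A$ be a tail event with $\nu(A)>0$. The measure $\nu(\,\cdot\mid A)$ has structure constant $\eta$ by Lemma \ref{lem.shift}(b), and it is still carried by the walks converging to $t$. Proposition \ref{prop.unique}(b) gives $\nu(\,\cdot\mid A)=\nu$, and evaluating at $A$ yields $\nu(A)=1$. Hence $\nu$ is ergodic.
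\end{proof}

\begin{remark}
The bijection is a homeomorphism for the weak topology. Indeed, the series $G$ converges uniformly on $[0,4/27]$. By \eqref{eq.defwalk} and \eqref{eq.alongt}, the number $\nu_{(t,\eta)}[x_0,\dots,x_n]$ is therefore continuous in $\eta$, and it depends on $t$ only through $t_0,\dots,t_n$. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. In particular, the boundary is closed.
\end{remark}

\subsection{The minimal boundary for other trees}\label{subsec.other}

Let $\T$ again be any locally finite rooted tree with at least one edge. The only new possibility is a recurrent walk. The series $U(z)=z\sum_{w\in\ch(\emptyset)}g_w(z)$ counts the nontrivial rooted loops that return to the root only at their last step, so $g_\emptyset=\sum_{k\geq0}U^k$. As $U$ is strictly increasing where it is finite, the equation $U(\eta)=1$ has at most one solution $\eta\geq0$.

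\begin{theorem}\label{thm.general}
The ergodic central measures on $\cP(\T)$ are, without repetition:
\begin{itemize}
\item for each $t\in\partial\T$ and each $\eta\geq0$ with $U(\eta)<1$, the law of the unique $\eta$-walk satisfying \eqref{eq.defwalk};
\item if $U(\eta)=1$ has a solution, the law of the recurrent $\eta$-walk with $p(w,w^-)=1/g_w(\eta)$ for all $w\neq\emptyset$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem.shift}(a), it suffices to list the ergodic measures with a given structure constant $\eta$. Going straight to $w\neq\emptyset$, performing a loop in $\T_w$ and returning straight to the root shows that $\eta^{|w|}g_w(\eta)\leq U(\eta)$. Since also $g_w(0)=1$, all these $g_w(\eta)$ are finite when $U(\eta)\leq1$.

If $U(\eta)<1$, then $g_\emptyset(\eta)$ is finite as well. In the proofs of Lemma \ref{lem.walks}, Proposition \ref{prop.unique} and Theorem \ref{thm.main}, the shape of the tree and the bound $4/27$ served only to ensure that all $g_v(\eta)$ are finite. Those proofs therefore yield the first family.

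If $U(\eta)\geq1$, then $\eta>0$ and $g_\emptyset(\eta)=\infty$, so a measure with structure constant $\eta$ is the law of a recurrent $\eta$-walk. Thus $R(w)=1$ for all $w\neq\emptyset$, and \eqref{eq.hitting} forces
\[ p(w,w^-)=1/g_w(\eta),\qquad p(w^-,w)=\eta\,g_w(\eta). \]
Summing over the children of the root gives $U(\eta)=1$. Conversely, if $U(\eta)=1$, these formulas define an $\eta$-walk, by \eqref{eq.rowsum} at the vertices other than the root. Its law is the only measure with structure constant $\eta$, so it is ergodic by Lemma \ref{lem.shift}(b).
\end{proof}

\begin{example}\label{ex.trees}
For $s\geq1$, let $G_s$ be the power series with $G_s=1+zG_s^{s+1}$. The proof of Lemma \ref{lem.loops}, with $(s+1)/s$ in place of $3/2$, shows that $G_s(\eta)$ is finite if and only if $\eta\leq s^s/(s+1)^{s+1}$, and that it is then at most $(s+1)/s$.
\begin{itemize}
\item[(1)] In the \emph{$s$-Fuss-Catalan tree}, the root has label $1$, and a vertex labelled $i$ has $i$ children, labelled $s-i+1,\dots,s$. Here $g_v=G_s^{l(v)}$, because
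\[ 1+zG_s^i\big(G_s^{s-i+1}+\dots+G_s^s\big)=1+(G_s-1)\big(1+\dots+G_s^{i-1}\big)=G_s^i. \]
So $U(\eta)=\eta G_s(\eta)^s$ equals $1-1/G_s(\eta)<1$ when $G_s(\eta)$ is finite, and is infinite otherwise. The boundary is $\partial\T\times[0,s^s/(s+1)^{s+1}]$. For $s=1$ the tree is the half-line, and we recover Wassermann's parameter $\lambda\in[1/2,1]$ through $\eta=\lambda(1-\lambda)$.
\item[(2)] In the homogeneous tree of degree $q+1\geq3$, we have $g_w(z)=G_1(qz)$ for $w\neq\emptyset$. Hence $U(\eta)\leq(q+1)/(2q)<1$ for $\eta\leq1/(4q)$, and $U(\eta)=\infty$ otherwise. The boundary is $\partial\T\times[0,1/(4q)]$. This is the classification of \cite{VM15}, whose parameter $r\in[1/2,1]$ is related to ours by $\eta=r(1-r)/q$.
\end{itemize}
\end{example}

\end{document}
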